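\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hatg}{\hat{\mathfrak{g}}}
\newcommand{\Uq}{\mathcal{U}_q}
\newcommand{\Cat}{\mathscr{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sfs}{\mathsf{s}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\title{Langlands branching rule for all modules of types $B_n^{(1)}$ and $D_{n+1}^{(2)}$}
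\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the positivity conjecture of Frenkel and Hernandez on Langlands duality for every finite-dimensional module of the quantum affine algebras of types $B_n^{(1)}$ and $D_{n+1}^{(2)}$. We also lift the Langlands branching rule from characters to Grothendieck rings. It is given by an explicit ring homomorphism, which keeps track of spectral parameters and sends classes of modules to classes of modules. Guo, Li and Wang had obtained the rule for snake modules of type $B_n^{(1)}$, at the level of usual characters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix $n\ge2$. The Langlands dual Lie algebras $\mathfrak{so}_{2n+1}$ and $\mathfrak{sp}_{2n}$ have the same Weyl group. In the standard coordinates their weight lattices are $\ZZ^n\cup(\frac12+\ZZ)^n$ and $\ZZ^n$. Let $\Pi$ be the operation which erases the half-integral weights from a character. By theorems of Littelmann \cite{Li} and McGerty \cite{McG}, $\Pi$ takes characters of $\mathfrak{so}_{2n+1}$-modules to characters of $\mathfrak{sp}_{2n}$-modules. The resulting decomposition into irreducible characters is called the Langlands branching rule.

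\subsection{Frenkel--Hernandez conjecture}
Apart from the self-dual type $A_{2n}^{(2)}$, two affine Lie algebras $\hatg$ have finite part $\mathfrak{so}_{2n+1}$. They give two dual pairs:
\[
\text{case B:}\quad(\hatg,{}^L\hatg)=(B_n^{(1)},A_{2n-1}^{(2)}),\qquad
\text{case D:}\quad(\hatg,{}^L\hatg)=(D_{n+1}^{(2)},C_n^{(1)}).
\]
Let $V$ be a simple finite-dimensional $\Uq(\hatg)$-module with highest weight $\lambda\in\ZZ^n$ and usual character $\chi(V)$. Frenkel and Hernandez \cite{FH} predict the following, as well as its analogue for the other dual pairs.
\begin{itemize}
\item \emph{Existence.} There is a simple $\Uq({}^L\hatg)$-module of highest weight $\lambda$ whose weight multiplicities are at most those of $\Pi(\chi(V))$. It is called a Langlands dual representation of $V$.
\item \emph{Positivity.} $\Pi(\chi(V))$ is the character of a $\Uq({}^L\hatg)$-module.
\end{itemize}
These are Conjectures 2.2 and 2.4 of \cite{FH}; for twisted $\hatg$ see also \cite[Section~6]{FH} and \cite[Section~7]{GLW}. Positivity implies existence. It does not follow from the finite-type theorem, because most $\mathfrak{sp}_{2n}$-modules do not extend to the quantum affine algebra.

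Existence was proved for Kirillov--Reshetikhin modules in \cite{FH}. Guo, Li and Wang \cite{GLW} proved positivity, with an explicit formula, for (shortened) snake modules in case B. Their formula is an identity of usual characters, and they ask for an algebraic reason why it resembles a restriction rule.

\subsection{Main results}
Our first result removes every hypothesis on the module and covers both pairs.

\begin{introthm}[= Theorem~\ref{thm:rule}]\label{intro1}
In cases B and D, $\Pi(\chi(V))$ is the character of a finite-dimensional $\Uq({}^L\hatg)$-module for every finite-dimensional $\Uq(\hatg)$-module $V$.
\end{introthm}

The second result is an explicit rule which holds in the Grothendieck ring. Let $\Cat$ and ${}^L\Cat$ be the Hernandez--Leclerc subcategories for $\hatg$ and ${}^L\hatg$. Their Grothendieck rings are polynomial rings in the fundamental classes. The spin modules in $\Cat$ fall into two families $S^+$ and $S^-$ according to their spectral parameters, and all have the same character $\sfs$. For a simple module $V$, let $\kappa(V)$ be the number of factors of type $S^+$ in its highest monomial minus the number of type $S^-$.

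\begin{introthm}[= Theorem~\ref{thm:Br} and Proposition~\ref{prop:fund}]\label{intro2}
Let $\Br\colon K_0(\Cat)\to K_0({}^L\Cat)$ be the ring homomorphism with the values \eqref{eq:B} or \eqref{eq:D} on the fundamental classes. For every simple module $V$ in $\Cat$, the element $\Br[V]$ is the class of a module, and
\[
\chi(\Br[V])=\sfs^{\kappa(V)}\chi(V).
\]
\end{introthm}

Thus $\Br[V]$ is the branching rule for $V$ when $\kappa(V)=0$, and the general case reduces to this formula. In case B, half of the non-spin fundamental modules can be labelled by segments $[l,r]$. On these, up to an overall shift,
\[
\Br\colon[l,r]\longmapsto\sum_{l\le r'\le r}[l,r'].
\]
This is the one-segment case of the betweenness rule of \cite{GLW}. Simple classes in classical types are expanded in the fundamental ones by a Kazhdan--Lusztig algorithm (see \cite{FQ}). So Theorem~\ref{intro2} computes the branching multiplicities of any simple module.

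The proof shows that $\Br$ is indeed a restriction. It has three parts.
\begin{enumerate}
\item The $q$-character of a simple module depends only on the orders of the zeros and poles in the current relations (Proposition~\ref{prop:rank}). This lets us replace $V$ by a module over the current relations of a shifted super Yangian, of type $\mathfrak{gl}(2n|1)$ in case B and $\mathfrak{osp}(2|2n)$ in case D.
\item An odd reflection changes the $q$-character by a cluster mutation (Theorem~\ref{thm:refl}).
\item After $n$ odd reflections, the even nodes form the diagram $A_{2n-1}$ or $C_n$. We restrict to them.
\end{enumerate}

Several ingredients have predecessors. Residue descriptions of simple modules are due to Negu\c{t} \cite{Ne}. Step (1) is close in spirit to the work of Gautam and Toledano Laredo \cite{GTL} and to the covering theorem of Negu\c{t} and Wang \cite{NW}. Odd reflections for the Yangian of $\mathfrak{gl}(m|n)$ were found by Molev \cite{Mo}, and their effect on $q$-characters by Lu \cite{Lu}; step (2) adapts their idea. Links between our algebras and superalgebras appear in the work of Tsuboi \cite{Ts} and of Xu and Zhang \cite{XZ}. We prove what we need directly. The map $\Br$ differs from the isomorphism of \cite{KKO}, which sends simple classes to simple classes.

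We do not settle the conjecture for the other dual pairs; see Remark~\ref{rem:open}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and reduces to non-twisted algebras. Section~\ref{sec:res} describes $q$-characters by residues, and Section~\ref{sec:odd} treats odd reflections. Theorems~\ref{intro1} and~\ref{intro2} are proved in Section~\ref{sec:rule}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-twisted type}
Fix $q=e^{\hbar}$, not a root of unity, and put $q^a=e^{\hbar a}$. We use the types $A_{2n-1},B_n,C_n,D_{n+1}$, with the Bourbaki index set $I$. Let $B_{ij}$ be the Gram matrix of the simple roots and let $d_i=B_{ii}/2$. We normalize so that $d_i=1$, except that $d_n=\frac12$ in type $B_n$ and $d_n=2$ in type $C_n$.

The Drinfeld currents of the quantum loop algebra satisfy
\begin{equation}\label{eq:drinfeld}
\begin{gathered}
\phi_i^\pm(z)\,\mathsf f_j(w)=\frac{q^{-B_{ij}}z-w}{z-q^{-B_{ij}}w}\,\mathsf f_j(w)\,\phi_i^\pm(z),\\
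[\mathsf e_i(z),\mathsf f_j(w)]=\delta_{ij}\,\delta(z/w)\,\frac{\phi_i^+(z)-\phi_i^-(z)}{q^{d_i}-q^{-d_i}},
\end{gathered}
\end{equation}
where $\phi_i^\pm(z)$ is a series in $z^{\mp1}$.

Define the set of \emph{sites} $\Sigma\subset I\times\ZZ$ as follows. In type $B_n$ it is all of $I\times\ZZ$. In the other types it consists of the pairs $(i,a)$ such that, modulo $2$,
\[
a\equiv n-\min(i,n)\ \ (D_{n+1}),\qquad a\equiv n-1-i\ \ (A_{2n-1}),\qquad a\equiv n-1-\min(i,n-1)\ \ (C_n).
\]
Take a variable $x_{i,a}$ for each site. For $(i,a+d_i)\in\Sigma$ and $(j,a)\in\Sigma$, put
\begin{equation}\label{eq:YA}
Y_{i,a}=\frac{x_{i,a-d_i}}{x_{i,a+d_i}},\qquad
A_{j,a}^{-1}=\prod_{i:\,B_{ij}\ne0}\frac{x_{i,a+B_{ij}}}{x_{i,a-B_{ij}}}.
\end{equation}
The \emph{degree} of a Laurent monomial $m=\prod x_{i,a}^{g_{i,a}}$ at the node $i$ is $\sum_ag_{i,a}$. If all degrees vanish, we identify $m$ with the $l$-weight whose $i$-th component is $\prod_a(q^{-a/2}z-q^{a/2})^{g_{i,a}}$. Then \eqref{eq:YA} gives the usual monomials of \cite{FR}.

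There is a simple module $L(m)$ of highest $l$-weight $m$. It is finite-dimensional if and only if $m$ is \emph{dominant}, that is, a product of the $Y_{i,a}$ \cite{CP,MY}. Let $\Cat$ be the category of finite-dimensional modules whose composition factors are such $L(m)$. All finite-dimensional modules are taken to be of type $1$. We use three standard facts.
\begin{itemize}
\item $K_0(\Cat)$ is a polynomial ring in the fundamental classes $[L(Y_{i,a})]$, and the $q$-character $\chi_q$ embeds it in $\ZZ[Y_{i,a}^{\pm1}]$ \cite{FR}.
\item The $q$-character of a fundamental module has only one dominant monomial \cite{FM}.
\item Every simple finite-dimensional module is a tensor product of spectral shifts of simple modules in $\Cat$ \cite[Section~3.7]{HL}.
\end{itemize}

\subsection{Folding characters}
The twisted types $A_{2n-1}^{(2)}$ and $D_{n+1}^{(2)}$ have an analogous subcategory $\Cat^\sigma$, for which the last fact also holds (see \cite{KKKO}).

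\begin{theorem}[\cite{He,FQ,NW}]\label{thm:fold}
In types $A_{2n-1}$ and $D_{n+1}$, Hernandez's folding map is a ring isomorphism $K_0(\Cat)\to K_0(\Cat^\sigma)$ which induces a bijection between simple classes. On usual characters it is restriction to the part of the Cartan subalgebra fixed by the diagram involution.
\end{theorem}

\subsection{Langlands duality}
By Theorem~\ref{thm:fold} we may work with non-twisted algebras only. Put
\[
(\g,\g')=(B_n,A_{2n-1})\ \text{ in case B},\qquad(\g,\g')=(D_{n+1},C_n)\ \text{ in case D}.
\]
From now on $\Cat$ and ${}^L\Cat$ are the categories attached to $\g$ and $\g'$. The nodes $i\ge n$ of $\g$ are called \emph{spin nodes}.

Let $\varpi_i=\varpi_{2n-i}=\epsilon_1+\dots+\epsilon_i$ for $0\le i\le n$. For both algebras, the usual character $\chi$ is obtained from $\chi_q$ by sending $Y_{i,a}$ to $e^{\varpi_i}$, except that the spin nodes of $\g$ give $e^{\varpi_n/2}$. A fundamental module at a spin node has character
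\[
\sfs=\sfs_n,\qquad\text{where}\quad\sfs_k=\prod_{i=1}^k\big(e^{\epsilon_i/2}+e^{-\epsilon_i/2}\big).
\]

\section{Residue description}\label{sec:res}
We show that the coefficients of a simple $q$-character are ranks of forms which depend only on integer data.

\subsection{Local forms}
Let $\Sigma$ be any set, with integers $c_{st}=-c_{ts}$ and $g_s$ for $s,t\in\Sigma$. Choose
\[
\rho_{st}(y,y')\in(y-y')^{c_{st}}\,\CC[[y,y']]^\times,\qquad\psi_s(y)\in y^{g_s}\,\CC[[y]]^\times,
\]
such that $\rho_{st}(y,y')\rho_{ts}(y',y)=1$ and $\rho_{ss}(0,0)=-1$.

Let $\bv$ be a multiset of $N$ elements of $\Sigma$. Take one copy of $\CC[[y_1,\dots,y_N]]$ for each ordering $(s_1,\dots,s_N)$ of $\bv$. On their direct sum, pair $p$ in the copy $(s_\mu)$ with $p'$ in the copy $(t_\mu)$ by
\begin{equation}\label{eq:form}
\sum_\sigma\Res_{y_N}\cdots\Res_{y_1}\ p(y)\,p'(y_{\sigma^{-1}(1)},\dots,y_{\sigma^{-1}(N)})\prod_\mu\psi_{s_\mu}(y_\mu)\prod_{\substack{\mu<\nu\\ \sigma(\mu)<\sigma(\nu)}}\rho_{s_\nu s_\mu}(y_\nu,y_\mu).
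\end{equation}
Here $\sigma$ runs over the permutations with $t_{\sigma(\mu)}=s_\mu$, and we expand in the region $|y_1|\ll\dots\ll|y_N|$. The residue only sees total degree $-N$, so it depends on finite jets of $p$ and $p'$. Let $\rk(\bv)$ be the rank of this form.

\begin{lemma}\label{lem:local}
The number $\rk(\bv)$ depends only on the integers $c_{st}$ and $g_s$ with $s,t\in\bv$. If $\bv=\bv_1+\bv_2$, where $\bv_1$ and $\bv_2$ are disjoint and $c_{st}=0$ for $s\in\bv_1$, $t\in\bv_2$, then $\rk(\bv)=\rk(\bv_1)\rk(\bv_2)$.
\end{lemma}

\begin{proof}
A change of $\psi_s$ by a unit is absorbed into $p$. Suppose that each $\rho_{st}$ is multiplied by a unit $u_{st}$. Then $u_{st}(y,y')u_{ts}(y',y)=1$ and $u_{ss}(0,0)=1$. Order $\Sigma$ totally. Put $\gamma_{st}=u_{st}$ and $\gamma_{ts}=1$ for $s<t$, and $\gamma_{ss}=(1+u_{ss})/2$. These are units, and $u_{st}(y,y')=\gamma_{st}(y,y')/\gamma_{ts}(y',y)$. Hence
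\[
\prod_{\substack{\mu<\nu\\ \sigma(\mu)<\sigma(\nu)}}u_{s_\nu s_\mu}(y_\nu,y_\mu)=\prod_{\mu<\nu}\gamma_{s_\nu s_\mu}(y_\nu,y_\mu)\prod_{\mu<\nu}\gamma_{t_\mu t_\nu}(y_{\sigma^{-1}(\mu)},y_{\sigma^{-1}(\nu)})^{-1}.
\]
The first product on the right is absorbed into $p$ and the second into $p'$. So the rank is unchanged.

For the last claim, choose $\rho_{st}=1$ for $s\in\bv_1$ and $t\in\bv_2$. The form is then the pull-back of the tensor product of the two forms, under the surjection which forgets how the two orderings are interleaved.
\end{proof}

\subsection{Highest weight modules}
Let $J$ be a finite set and $b=(b_{ij})$ a symmetric integer matrix, viewed as the Gram matrix of a basis $\alpha_i$ of $\ZZ^J$. Call $i$ \emph{odd} if $b_{ii}=0$ and \emph{even} otherwise, and write $|i|$ for its parity. Put
\[
\varphi_{ij}(u)=\frac{u+b_{ij}}{u-b_{ij}}.
\]
Take variables $x_{i,a}$ for $(i,a)\in J\times\CC$, and define $A_{j,a}$ by \eqref{eq:YA} with $b$ in place of $B$. A Laurent monomial $\psi=\prod x_{i,a}^{g_{i,a}}$, of any degree, is identified with the rational functions $\psi_i(u)=\prod_a(u-a)^{g_{i,a}}$.

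We consider $\ZZ^J$-graded spaces with the following operators. The operators $e_i(p)$ and $f_i(p)$ are linear in $p\in\CC[z]$, and have degrees $\alpha_i$ and $-\alpha_i$ and parity $|i|$. The series $h_i(u)$ is a Laurent series in $u^{-1}$ of even operators of degree $0$. For a function $g(z)$, the notation $g\,f_j$ means $p\mapsto f_j(gp)$, and similarly for $e_j$. Brackets are superbrackets, rational functions are expanded at $u=\infty$, and $\Res_z$ is the coefficient of $z^{-1}$. The relations are
\begin{align}
h_i(u)f_j&=\varphi_{ij}(u-z)^{-1}f_j\,h_i(u),\tag{R1}\\
[e_i(p),f_j(p')]&=\delta_{ij}\Res_z\,p(z)p'(z)h_i(z),\tag{R2}\\
h_i(u)e_j&=\varphi_{ij}(u-z)\,e_j\,h_i(u),\qquad[h_i(u),h_j(w)]=0.\tag{R3}
\end{align}

Let $M(\psi)$ be the direct sum of one copy of $\CC[z_1,\dots,z_N]$ for each word $(i_1,\dots,i_N)$ in $J$. This copy stands for the vectors $f_{i_N}\cdots f_{i_1}v$. The operator $f_j$ appends a letter, and $h_i(u)$ multiplies by $\psi_i(u)\prod_\mu\varphi_{ii_\mu}(u-z_\mu)^{-1}$. The operator $e_i$ is determined by (R2) and $e_iv=0$. All the relations hold: for (R3), note that $e_j$ removes a letter $\mu$, and with it the factor $\varphi_{ij}(u-z_\mu)^{-1}$ of $h_i(u)$.

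The \emph{radical} consists of the vectors $w$ such that every word in the $e_i$, applied to $w$, has zero component along $v$. It is a graded submodule by (R2) and (R3). The quotient $L(\psi)$ is graded simple. We write $\chi_q$ for the sum of the joint eigenvalues of the $h_i(u)$, counted with the dimensions of their generalized eigenspaces.

\subsection{$q$-characters as ranks}
In both settings, let $c_{st}$ be the exponent of $x_s$ in $A_t^{-1}$. Let $g_s$ be the exponent of $x_s$ in the highest monomial. For a multiset $\bv$ of sites, put $A^{-\bv}=\prod_{s\in\bv}A_s^{-1}$.

\begin{proposition}\label{prop:rank}
For the module $L(\psi)$ above, and also for a module $L(\psi)$ over a quantum loop algebra,
\[
\chi_q(L(\psi))=\psi\sum_{\bv}\rk(\bv)\,A^{-\bv}.
\]
More precisely, $L(\psi)$ is a direct sum of subspaces of dimension $\rk(\bv)$, on which the Cartan currents have the single eigenvalue $\psi A^{-\bv}$.
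\end{proposition}

\begin{proof}
Consider first the relations (R1)--(R3). The module $L(\psi)$ is the quotient of $M(\psi)$ by the kernel of the pairing with words $e_{j_1}\cdots e_{j_N}$. To compute the pairing, move each $e$ to the right by (R2), and then move the resulting $h$ to the right by (R1). Let $\sigma(\mu)$ be the position of the $e$ which removes the $\mu$-th letter. Up to a sign depending only on the degree, we obtain the expression \eqref{eq:form} in the variables $z_\mu$, with the global functions
\[
\psi_i(z)\qquad\text{and}\qquad\rho_{ij}(z,w)=(-1)^{|i||j|}\varphi_{ij}(z-w)^{-1}.
\]
The residues are replaced by integration over circles $1\ll|z_1|\ll\dots\ll|z_N|$.

Integrate over $z_1$, then over $z_2$, and so on. At each stage the circle encloses exactly the poles which do not depend on later variables. So the integral is a finite sum of iterated residues at points $(a_1,\dots,a_N)$. In the coordinates $y_\mu=z_\mu-a_\mu$, each of them is a term of \eqref{eq:form} for the sites $s_\mu=(i_\mu,a_\mu)$. The orders of vanishing are $c_{st}$ and $g_s$, and $\rho_{ii}(z,z)=-1$ for both parities.

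Polynomials surject onto finite jets at finitely many points. So the pairing is the pull-back of the orthogonal sum of the local forms. On jets at the sites $\bv$, the $h_i(u)$ have the single eigenvalue $\psi A^{-\bv}$. This proves the claim.

For a quantum loop algebra, use \eqref{eq:drinfeld} and Laurent polynomials. The circles are replaced by the boundaries of nested annuli, each much wider than the one before. The two boundary circles give the two expansions in $\phi^+-\phi^-$. The function $\rho_{ij}$ is the fraction in \eqref{eq:drinfeld}, so again $\rho_{ii}(z,z)=-1$. All residues are taken at sites of $\Sigma$, where we use the coordinates $z=q^ae^y$. The rest of the argument is the same.
\end{proof}

In particular, the coefficients of $q$-characters do not depend on $q$. So the two dual algebras may be given different quantum parameters.

For $K\subset J$, let $L_K(\psi)$ be the part of $L(\psi)$ spanned by the words in $K$. It carries the operators $e_j,f_j$ for $j\in K$ and all the $h_i$. We call these the \emph{$K$-operators}. Its $q$-character is the part of the sum in Proposition~\ref{prop:rank} in which $\bv$ is supported on $K$.

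\begin{lemma}\label{lem:restr}
\begin{enumerate}
\item Suppose that $K$-operators on a graded space satisfy \textup{(R1)} and \textup{(R2)}. Suppose that a nonzero homogeneous vector is killed by the $e_j$ and has eigenvalue $\psi$ for the $h_i$. Then $L_K(\psi)$ is a subquotient of that space.
\item If $L(\psi)$ is finite-dimensional, it has a filtration, stable under the $K$-operators, with quotients of the form $L_K(\Psi)$.
\item Let $k$ be odd, and write $\Psi_k=P/Q$ with $P,Q$ monic and coprime. Then $L_{\{k\}}(\Psi)=\bigwedge(\CC[z]/Q)$, and its $q$-character is $\Psi\prod_{Q(a)=0}(1+A_{k,a}^{-1})$, with roots counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The span of the words in $K$ inside $M(\psi)$ maps to the given space, compatibly with the $K$-operators. The kernel lies in the radical.

(2) In each graded simple subquotient, choose a joint eigenvector of the $h_i$ of maximal degree, and apply (1).

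(3) Let $f_k$ act by exterior multiplication, and $e_k$ by contraction using the form $\Res_z(pp'P/Q)$. Let $h_j(u)$ act as $\Psi_j(u)$ times the automorphism induced by multiplication by $\varphi_{jk}(u-z)^{-1}$. This satisfies (R1) and (R2). The module is simple because the form is nondegenerate, so (1) applies.
\end{proof}

\section{Odd reflections of $q$-characters}\label{sec:odd}

\subsection{Main theorem}
Fix an odd node $k$ and write $b_j=b_{jk}$. Call $j$ a \emph{neighbour} if $b_j\ne0$.

\begin{definition}
The node $k$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
b_{jl}\,(b_j+b_l)\,(b_{jl}+b_j+b_l)=0
\end{equation}
for all neighbours $j$ and $l$, including $j=l$. The \emph{reflected matrix} $b'$ is the Gram matrix of $\alpha_k'=-\alpha_k$, of $\alpha_j'=\alpha_j+\alpha_k$ for the neighbours $j$, and of $\alpha_j'=\alpha_j$ for the other nodes.
\end{definition}

If $k$ is admissible, then every neighbour changes parity. Moreover $k$ is admissible for $b'$, and $b''=b$. Objects attached to $b'$ carry a prime. We identify the two fields of rational functions by $x'_{j,a}=x_{j,a}$ for $j\ne k$ and
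\begin{equation}\label{eq:exchange}
x_{k,a}\,x'_{k,a}=U_a^++U_a^-,\qquad U_a^\pm=\prod_{\text{neighbours }j}x_{j,a\pm b_j}.
\end{equation}
Note that $A_{k,a}^{-1}=U_a^+/U_a^-=A'_{k,a}$.

For a monomial $\psi$, define $\psi'$ as follows. Replace each $x_{k,a}$ in the numerator by $U_a^+/x'_{k,a}$, and each $x_{k,a}$ in the denominator by $U_a^-/x'_{k,a}$. Equivalently, if $\psi_k=P/Q$ in lowest terms, then
\begin{equation}\label{eq:psi}
\psi_k'=1/\psi_k,\qquad\psi_j'(u)=\psi_j(u)\,\frac{P(u-b_j)}{Q(u+b_j)}\quad\text{for neighbours }j,
\end{equation}
and the other components are unchanged. We have $\psi''=\psi$.

\begin{theorem}\label{thm:refl}
Let $k$ be admissible and let $L(\psi)$ be finite-dimensional. Then $L'(\psi')$ is finite-dimensional, and $\chi_q(L(\psi))=\chi_q(L'(\psi'))$.
\end{theorem}

\subsection{Relations at an odd node}
Put
\[
h=h_k,\quad\xi=e_k(1),\quad\eta=f_k(1),\quad E(u)=e_k\Big(\frac1{u-z}\Big),\quad F(u)=f_k\Big(\frac1{u-z}\Big).
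\]
The series $h(u)$ commutes with $e_k$ and $f_k$.

\begin{lemma}\label{lem:quad}
On $L(\psi)$, the operators $f_k(p)$ supercommute with each other and with $f_l$ for every non-neighbour $l$. The same holds for the $e$'s. If $l$ is a neighbour and $c=b_l$, then
\begin{align}
(u-z+c)F(u)f_l-(-1)^{|l|}(u-z-c)f_lF(u)&=[\eta,f_l],\label{eq:ff}\\
(u-z-c)E(u)e_l-(-1)^{|l|}(u-z+c)e_lE(u)&=[\xi,e_l].\label{eq:ee}
\end{align}
\end{lemma}

\begin{proof}
Write $w$ for the variable of $f_k$, and consider
\[
(w-z+c)f_kf_l-(-1)^{|l|}(w-z-c)f_lf_k.
\]
By (R2) and (R1), it supercommutes with every $e_i$. By induction on the degree, it sends each vector to a vector of nonzero degree killed by all the $e_i$. So it vanishes on $L(\psi)$. Evaluating on $1/(u-w)$ gives \eqref{eq:ff}. When $b_l=0$, the same argument applies to $[f_k,f_l]$.

The corresponding expressions in the $e$'s kill $v$ and supercommute with every $f_i$, by (R2) and (R3). So they vanish too.
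\end{proof}

\subsection{Proof of Theorem~\ref{thm:refl}}
In Steps 1--3 we assume that $\psi$ has degree $0$ at $k$. Then $h(u)=1+[\xi,\eta]u^{-1}+\cdots$, and (R2) gives
\begin{equation}\label{eq:EF}
[E(u),F(w)]=\frac{h(w)-h(u)}{u-w},\qquad[\xi,F(u)]=[E(u),\eta]=h(u)-1.
\end{equation}
We construct operators on $L(\psi)$ which satisfy (R1) and (R2) for $b'$.

Let $D=[\xi,\,\cdot\,]$ and $\bar D=[\eta,\,\cdot\,]$. These are odd derivations of square zero. Define $e'_k$, $f'_k$ and $h'_k$ through their generating series:
\[
E'(u)=F(u)h(u)^{-1},\qquad F'(u)=-E(u)h(u)^{-1},\qquad h_k'(u)=h(u)^{-1}.
\]
For a neighbour $j$, put
\[
e_j'=\frac{(-1)^{|j|}}{2b_j}De_j,\qquad f_j'=\bar Df_j,\qquad h_j'=h_j+\frac1{2b_j}D\bar Dh_j.
\]
The operators at the remaining nodes are unchanged.

Let $u_\pm=u\pm b_j$. Relations (R1) and (R3) give $\bar Dh_j(u)=2b_jF(u_+)h_j(u)$ and $Dh_j(u)=-2b_jE(u_-)h_j(u)$. Together with \eqref{eq:EF}, this shows that
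\begin{equation}\label{eq:G}
h_j'(u)=G\,h_j(u),\qquad G=h(u_+)+2b_jF(u_+)E(u_-).
\end{equation}

By Lemma~\ref{lem:quad}, the operators at a non-neighbour $l\ne k$ supercommute with those at $k$. So the relations involving such a node follow at once from the original ones. It remains to treat $k$ and its neighbours.

\subsubsection*{Step 1: the relation \textup{(R2)}}
For the pair $(k,k)$ it follows from \eqref{eq:EF}. For neighbours $j$ and $l$ we have $\bar De_j=0$ and $D\bar Df_l=-2b_lf_l$. Hence
\[
[De_j,\bar Df_l]=(-1)^{|j|}(D\bar D+2b_l)[e_j,f_l],
\]
which is (R2) for $(j,l)$.

In the remaining computations we write the signs for even $l$. The odd case follows on multiplying $e_l$ and $f_l$ by an odd Grassmann constant. Put $c=b_l$. Applying $\bar D$ to \eqref{eq:ff} and $D$ to \eqref{eq:ee} gives
\begin{equation}\label{eq:Ff}
F(u)f_l'=-\varphi_{kl}(u-z)^{-1}f_l'F(u),\qquad E(u)e_l'=-\varphi_{kl}(u-z)\,e_l'E(u).
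\end{equation}
Moving $h(u)^{-1}$ past $f'_l$ or $e'_l$ produces the inverse factor. Hence $[E'(u),f_l']=0$ and $[e_l',F'(u)]=0$.

\subsubsection*{Step 2: the relation \textup{(R1)}}
For $h'_k$ it is clear. Let $j$ be a neighbour, and write $\beta=b_j$.

We first commute $h_j'$ with $f_k'$. From \eqref{eq:EF} and the anticommutativity of the $e_k$ we get
\begin{gather*}
GE(u_-)=h(u_+)E(u_-),\qquad E(u_-)G=h(u_-)E(u_-),\\
GE(w)=E(w)G+2\beta\,\frac{h(u_+)-h(w)}{u_+-w}\,E(u_-).
\end{gather*}
Relation (R3) reads
\[
(u_--w)\,h_j(u)E(w)=\big((u_+-w)E(w)-2\beta E(u_-)\big)h_j(u).
\]
Multiply it on the left by $-G\,h(w)^{-1}$ and use the three identities above. We obtain
\[
(u_--w)\,h_j'(u)F'(w)=\big((u_+-w)F'(w)-2\beta F'(u_-)\big)h_j'(u).
\]
This is (R1) for the pair $(j,k)$, because $\varphi'_{jk}=\varphi_{jk}^{-1}$.

Now let $l$ be a neighbour, possibly equal to $j$. Abbreviate $f=f_l$, $f'=f_l'$, $F=F(u_+)$, $E=E(u_-)$ and $t_\pm=u_\pm-z$. We have $h_j\eta h_j^{-1}=\eta-2\beta F$, so \eqref{eq:ff} gives
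\[
h_jf'h_j^{-1}=\varphi_{jl}(u-z)^{-1}\,\frac{(t_-+c)f'+4\beta c\,fF}{t_++c}.
\]
Next, $[E,f']=[h(u_-),f]=-\frac{2c}{t_-+c}fh(u_-)$. With \eqref{eq:Ff}, this yields
\[
Gf'=\frac{t_+-c}{t_++c}\,f'G-\frac{4\beta c}{t_-+c}\,Ff\,h(u_-).
\]
We also have $2\beta[E,F]=h(u_-)-h(u_+)$, and $FfF=f'F/(t_++c)$ by \eqref{eq:ff}. Using \eqref{eq:ff} once more, we find
\[
GfF=Ff\,h(u_-)-\frac{f'G}{t_++c}.
\]
Since $(t_-+c)(t_+-c)-4\beta c=(t_--c)(t_++c)$, the three formulas combine to
\[
h_j'(u)f_l'=\varphi_{jl}(u-z)^{-1}\,\frac{u-z-b_j-b_l}{u-z+b_j+b_l}\,f_l'\,h_j'(u).
\]
By \eqref{eq:adm}, the scalar factor equals $\varphi'_{jl}(u-z)^{-1}$. This proves (R1).

\subsubsection*{Step 3: comparison of $q$-characters}
Let $v'$ span the top exterior power in $L_{\{k\}}(\psi)=\bigwedge(\CC[z]/Q)$. It is killed by $f_k$, and hence by $e_k'$. It is killed by the other $e_j'$ for reasons of degree. For a neighbour $j$, Lemma~\ref{lem:restr}(3) and \eqref{eq:EF} give
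\[
h_j(u)v'=\psi_j(u)\,\frac{Q(u_-)}{Q(u_+)}\,v',\qquad Gv'=h(u_-)v'=\frac{P(u_-)}{Q(u_-)}\,v'.
\]
So $v'$ has the eigenvalue $\psi'$ of \eqref{eq:psi}. By Lemma~\ref{lem:restr}(1), $L'(\psi')$ is a subquotient of $L(\psi)$, and in particular it is finite-dimensional. Reflecting back gives the opposite inequality of dimensions. Therefore $L(\psi)$, with the primed operators, is $L'(\psi')$.

Filter $L(\psi)$ as in Lemma~\ref{lem:restr}(2), with $K=\{k\}$. By \eqref{eq:G}, the primed $\{k\}$-operators preserve the filtration. Consider a quotient $L_{\{k\}}(\Psi)$. Now write $\Psi_k=P/Q$ in lowest terms, and let $\Psi_0$ be the part of $\Psi$ away from $k$. The computation just made shows that this quotient has $L'_{\{k\}}(\Psi')$ as a subquotient. The two are equal, since $\deg P=\deg Q$. By Lemma~\ref{lem:restr}(3), the two $q$-characters of this quotient are
\[
\Psi_0\prod_{P(a)=0}x_{k,a}\prod_{Q(a)=0}\frac{U_a^++U_a^-}{U_a^-\,x_{k,a}}
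\qquad\text{and}\qquad
\Psi_0\prod_{P(a)=0}\frac{U_a^++U_a^-}{x'_{k,a}}\prod_{Q(a)=0}\frac{x'_{k,a}}{U_a^-}.
\]
They agree by \eqref{eq:exchange}. Summing over the quotients proves the theorem when the degree at $k$ is $0$.

\subsubsection*{Step 4: arbitrary degree}
The module $L(x_{k,a})$ is one-dimensional. We claim that $L(U_a^-/x_{k,a})$ is two-dimensional. Its $\{k\}$-part has a basis $v,w$, with eigenvalues $U_a^-/x_{k,a}$ and $U_a^+/x_{k,a}$. These are polynomial at every node $j\ne k$. So $f_jv$, and then $f_jw$, are killed by all the $e_i$, and therefore vanish. This proves the claim, and the $q$-character is $x'_{k,a}$.

The same holds for $b'$. So the theorem is true for the monomials $\omega=x_{k,a}$ and $\omega=U_a^-/x_{k,a}$, which have degrees $1$ and $-1$ at $k$.

Multiply $\psi$ by such monomials $\omega_1,\dots,\omega_N$, so that the product has degree $0$ at $k$. Choose their parameters $a$ in distinct cosets of $\ZZ$ which do not meet the parameters of $\psi$. By Lemma~\ref{lem:local} and Proposition~\ref{prop:rank}, the $q$-character of $L(\psi\omega_1\cdots\omega_N)$ is the product of the $q$-characters of the factors. The same is true after reflection. Apply Step 3 and cancel the auxiliary factors. \qed

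\section{Langlands branching rule}\label{sec:rule}
In this section, $\mathsf x_{i,a}$ denotes the variables of $\g$ and $X_{j,a}$ those of $\g'$. The numbers $d_j$ refer to $\g'$, and $d=d_n$. Thus $d=1$ in case B and $d=2$ in case D.

\subsection{Passing to a superalgebra}
Let $\varepsilon_1,\varepsilon_2,\dots$ be orthonormal vectors, and let $\delta$ be orthogonal to them with $(\delta,\delta)=-1$. Put $\alpha_j=\varepsilon_j-\varepsilon_{j+1}$ for $j<n$ and $\alpha_n=\varepsilon_n-\delta$. Complete the list by
\begin{align*}
\text{case B:}\quad&\alpha_{n+1}=\delta-\varepsilon_{n+1},\qquad\alpha_{j+1}=\varepsilon_j-\varepsilon_{j+1}\quad(n<j<2n);\\
\text{case D:}\quad&\alpha_{n+1}=\delta+\varepsilon_n.
\end{align*}
These are simple roots of $\mathfrak{gl}(2n|1)$ and of $\mathfrak{osp}(2|2n)$. Let $b$ be their Gram matrix, which is nondegenerate.

Rename the variables of $\g$ as follows.
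\begin{itemize}
\item In case B, $\mathsf x_{i,a}=x_{i,a}$ if $a\equiv n-i\pmod 2$, and $\mathsf x_{i,a}=x_{2n+1-i,a}$ otherwise.
\item In case D, $\mathsf x_{i,a}=x_{i,a}$, except that the indices $n$ and $n+1$ are exchanged when $a\equiv2\pmod4$.
\end{itemize}
By inspection of \eqref{eq:YA}, this takes the monomials $A$ of $\g$ to the monomials $A$ of $b$ at the corresponding sites. So Proposition~\ref{prop:rank} and Lemma~\ref{lem:local} give the following.

\begin{lemma}\label{lem:super}
For a dominant monomial $m$ of $\g$, the simple modules of highest monomial $m$ for $\g$ and for $b$ have the same $q$-character.
\end{lemma}

Here is the list of the variables $Y$ of $\g$ after renaming, together with our names for the fundamental classes:
\[
\begin{array}{lll}
V_{i,a}:&x_{i,a-1}/x_{i,a+1},&i<n,\ a\not\equiv n-i\pmod2;\\[2pt]
\bar V_{i,a}:&x_{2n+1-i,a-1}/x_{2n+1-i,a+1},&i<n,\ a\equiv n-i\pmod2\text{ (case B only)};\\[2pt]
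S_a^+:&x_{n,a}/x_{n+1,a+d},&a\text{ even};\\[2pt]
S_a^-:&x_{n+1,a-d}/x_{n,a},&a\text{ even}.
\end{array}
\]
For a monomial $m$ in these variables, let $\kappa(m)$ be its degree at the node $n$ of $b$. Its degree at $n+1$ is $-\kappa(m)$, and its other degrees vanish. We put $\kappa(L(m))=\kappa(m)$. Shifting all spectral parameters by $d$ preserves $\Cat$ and usual characters. It exchanges the families $S^+$ and $S^-$, so it changes the sign of $\kappa$.

\subsection{The branching homomorphism}
We reflect successively at the nodes $n,n-1,\dots,1$. At the step $k$, the root $\alpha_k$ equals $\varepsilon_k-\delta$. Its neighbours are $k-1$ (if $k>1$), with $b_{k-1}=-1$, and $k+1$, with $b_{k+1}=d_k$. The node $k-1$ is even with $b_{k-1,k-1}=2$, and $k+1$ is odd. Also $b_{k-1}+b_{k+1}=0$, except at the first step of case D, where $b_{n-1,n+1}+b_{n-1}+b_{n+1}=0$. So every step is admissible.

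At the end, $\alpha_1=\delta-\varepsilon_1$, and $\alpha_2,\alpha_3,\dots$ are the simple roots of $\g'$. Lower the final indices by $1$. Then the odd node is $0$, and the set $K$ of the other nodes is the index set of $\g'$. Write $X_{j,a}$ for the final variables. For $j\in K$, the sites that occur are those of $\g'$.

The relations \eqref{eq:exchange} become, with $x_{0,a}=1$,
\begin{equation}\label{eq:subst}
x_{k,a}=\frac{x_{k-1,a-1}X_{k,a+d_k}+x_{k-1,a+1}X_{k,a-d_k}}{X_{k-1,a}}\quad(1\le k\le n),\qquad x_{j+1,a}=X_{j,a}\quad(j\ge n).
\end{equation}
Let $\theta$ be the substitution obtained from \eqref{eq:subst} by setting $X_{0,a}=1$. Each $\theta(x_{k,a})$ is a nonzero Laurent polynomial with nonnegative coefficients. So $\theta$ is a ring homomorphism from Laurent polynomials in the $x_{j,a}$ to rational functions in the $X_{j,a}$.

\begin{theorem}\label{thm:Br}
There is a unique ring homomorphism $\Br\colon K_0(\Cat)\to K_0({}^L\Cat)$ such that $\chi_q\circ\Br=\theta\circ\chi_q$. For every simple module $V$ in $\Cat$, the element $\Br[V]$ is the class of a module, and
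\begin{equation}\label{eq:char}
\chi(\Br[V])=\sfs^{\kappa(V)}\chi(V).
\end{equation}
\end{theorem}

\begin{proof}
Let $V=L(m)$, and let $m^\flat$ be the result of the $n$ reflections of $m$. By Lemma~\ref{lem:super} and Theorem~\ref{thm:refl}, the module $L(m^\flat)$ is finite-dimensional, and its $q$-character is $\chi_q(V)$ rewritten by \eqref{eq:subst}.

By \eqref{eq:psi}, a reflection at $k$ adds the degree at $k$ to the degrees at the neighbours, and changes the sign of the degree at $k$. So after the step $k$ the only possibly nonzero degrees are $\kappa(m)$ at $k-1$ and $-\kappa(m)$ at $k$. Hence $m^\flat$ has degree $0$ at every node of $K$. So does every monomial of $\chi_q(L(m^\flat))$, since the $A_{j,a}$ have degree $0$.

By Lemma~\ref{lem:restr}(2), we can write $\chi_q(L(m^\flat))=\sum_\Psi\chi_q(L_K(\Psi))$. Let $\Psi_K$ denote $\Psi$ with every $X_{0,a}$ set to $1$. By Proposition~\ref{prop:rank} and Lemma~\ref{lem:local}, the same specialization turns $\chi_q(L_K(\Psi))$ into the $q$-character of the simple module $L(\Psi_K)$ over the quantum loop algebra of $\g'$. This module is therefore finite-dimensional, and it lies in ${}^L\Cat$. Thus
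\[
\theta(\chi_q(V))=\sum_\Psi\chi_q(L(\Psi_K)).
\]
Since $\chi_q$ is an injective ring homomorphism, this defines $\Br$ and shows that $\Br[V]$ is the class of a module.

For \eqref{eq:char}, specialize $X_{j,a}$ to $e^{-a\varpi_j/(2d_j)}$. This sends the variable $Y_{j,a}$ of $\g'$ to $e^{\varpi_j}$, so it computes $\chi$. By \eqref{eq:subst} and induction on $k$,
\[
\theta(x_{k,a})\longmapsto\sfs_k\,e^{-a\varpi_k/(2d_k)}\qquad(1\le k\le n).
\]
Hence the variables of $V_{i,a}$ and $\bar V_{i,a}$ go to $e^{\varpi_i}$, and the variable of $S_a^\pm$ goes to $\sfs^{\pm1}e^{\varpi_n/2}$. All monomials of $\chi_q(V)$ have the same value of $\kappa$, and \eqref{eq:char} follows.
\end{proof}

\subsection{Fundamental modules}
Let $W_{j,a}$ be the class of the fundamental module $L(Y_{j,a})$ of $\g'$. We put $W_{j,a}=1$ and $Y_{j,a}=1$ for $j=0$, and in case B also for $j=2n$.

\begin{proposition}\label{prop:fund}
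In case B,
\begin{equation}\label{eq:B}
\begin{aligned}
\Br V_{i,a}&=\sum_{j=0}^{i}W_{j,\,a-i-1+j},&\qquad\Br S_a^+&=\sum_{j=0}^{2n}W_{j,\,a-n+j},\\
\Br\bar V_{i,a}&=\sum_{j=0}^{i}W_{2n-i+j,\,a+j},&\Br S_a^-&=1.
\end{aligned}
\end{equation}
In case D, with $j,s\ge0$,
\begin{equation}\label{eq:D}
\Br V_{i,a}=\sum_{j+s\le i}W_{j,\,a-i-1+j+2s},\qquad\Br S_a^+=\sum_{j+s\le n}W_{j,\,a-n+j+2s},\qquad\Br S_a^-=1.
\end{equation}
\end{proposition}

\begin{proof}
For $i<n$, the $i$-th fundamental module has the character of $\bigwedge^i\oplus\bigwedge^{i-2}\oplus\cdots$ of the vector representation of $\g$ \cite{Ch}. So by \eqref{eq:char}, the weights of each left-hand side have coordinates in $\{0,\pm1\}$. Its composition factors are therefore fundamental or trivial, and each has exactly one dominant monomial.

The two sides of each formula have the same dimension. For $i<n$ it is the coefficient of $z^i$ in $(1+z)^{2n}/(1-z)$ in case B, and in $(1+z)^{2n+1}/(1-z)$ in case D. For $S^+_a$ it is $2^{2n}$, and for $S_a^-$ it is $1$. So it suffices to find distinct monomials $\Psi$ in $\chi_q(L(m^\flat))$ whose parts $\Psi_K$ are the highest monomials on the right-hand side.

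By \eqref{eq:psi}, the step $k$ sends $x_{k,a}/X_{k,a+d_k}$ to $x_{k-1,a-1}/X_{k-1,a}$, and $X_{k,a-d_k}/x_{k,a}$ to $X_{k-1,a}/x_{k-1,a+1}$. Hence $m^\flat$ equals
\[
\frac{X_{0,a+i}}{X_{0,a-i}}\ \text{ for }V_{i,a},\qquad Y_{2n-i,a}\ \text{ for }\bar V_{i,a},\qquad\frac1{X_{0,a-n+1}}\ \text{ for }S_a^+,\qquad X_{0,a+n-1}\ \text{ for }S_a^-.
\]
This settles $S_a^-$. For the final matrix we have $A_{0,c}^{-1}=Y_{1,c}$. The only monomials $A^{-1}$ which involve $X_0$ are the $A_{1,c}^{-1}$, through the factor $X_{0,c-1}/X_{0,c+1}$. The $A_{j,c}$ are multiplicatively independent, because the Gram matrix is nondegenerate. Lemma~\ref{lem:restr}(2) and (3) now give:
\begin{itemize}
\item[$(*)$] Suppose that a monomial $\Psi$ of $\chi_q(L(m^\flat))$ has $X_{0,c}$ in its denominator, and that $A_{0,c}^{-1}$ does not occur in $\Psi/m^\flat$. Then $\Psi A_{0,c}^{-1}$ is also a monomial of $\chi_q(L(m^\flat))$.
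\end{itemize}
A monomial $\Psi$ with $\Psi_K=Y_{j,r}$ is the highest monomial of one of the quotients $L_K(\Psi)$. We use two moves from such a monomial, both subject to $(*)$.

\emph{Move I.} Let $j<2n$ in case B and $j<n$ in case D. If $j\ge1$, pass to the monomial $\Psi A_{j,r+1}^{-1}A_{j-1,r+2}^{-1}\cdots A_{1,r+j}^{-1}$ of $L_K(\Psi)$. Its $K$-part is $Y_{j+1,r+1}Y_{1,r+j+1}^{-1}$, and it has gained the factor $X_{0,r+j-1}/X_{0,r+j+1}$. Then, also for $j=0$, apply $(*)$ at $r+j+1$. The new $K$-part is $Y_{j+1,r+1}$.

\emph{Move II} (case D, $j=1$). Pass to the lowest monomial of $L_K(\Psi)$. Its $K$-part is $Y_{1,r+2n+2}^{-1}$, and it has gained the factor $X_{0,r}X_{0,r+2n}/(X_{0,r+2}X_{0,r+2n+2})$. Apply $(*)$ at $r+2n+2$. The new $K$-part is $1$.

For $\bar V_{i,a}$, applying Move I up to $i$ times gives the required monomials.

For $V_{i,a}$ and $S_a^+$, let $X_{0,c}$ be the denominator of $m^\flat$. Apply Move I followed by Move II, $s$ times over, where $s=0$ in case B. Then apply Move I $j$ times. The resulting $K$-part is $Y_{j,c+2s+j-1}$, as required. It remains to check $(*)$. The moves use it at the points $c+2t$ with $0\le t<s+j$, and at the points $c+2n+2t$ with $1\le t\le s$. These are pairwise distinct. Each time it is used, the $X_0$-part of the monomial is
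\[
m^\flat\cdot\frac{X_{0,c}}{X_{0,c+2t}}\cdot\frac{X_{0,c+2n}}{X_{0,c+2n+2s'}}.
\]
Here either $c+2t$ is the point in question and $s'$ Moves II have been made, or we are making the $s'$-th Move II and $t=s'$. In the ranges of \eqref{eq:B} and \eqref{eq:D}, the pole that we need is not cancelled. This completes the proof.
\end{proof}

\subsection{The rule for all modules}

\begin{theorem}\label{thm:rule}
In cases B and D, $\Pi(\chi(V))$ is the character of a finite-dimensional $\Uq({}^L\hatg)$-module for every finite-dimensional $\Uq(\hatg)$-module $V$.

If $V$ is simple, lies in $\Cat$ and has integral highest weight, then after shifting its spectral parameters by $0$ or $d$ we have $\kappa(V)=-2N$ with $N\ge0$. In that case
\begin{equation}\label{eq:rule}
\Pi(\chi(V))=\chi\big(\Br[V]\cdot(\Br S_0^+)^N\big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $V$ is simple. Suppose first that it lies in $\Cat$. After a shift we have $\kappa(V)\le0$, and \eqref{eq:char} gives $\chi(V)=\sfs^{|\kappa(V)|}\chi(\Br[V])$.

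In general, $V$ is a tensor product of spectral shifts of such modules. So $\chi(V)=\sfs^M\chi(W)$ for some $M\ge0$ and some module $W$ in ${}^L\Cat$. If $M$ is odd, all weights of $V$ are half-integral and $\Pi(\chi(V))=0$. If $M$ is even, all weights are integral and $\Pi(\chi(V))=\chi(V)$. Since $\sfs^2=\chi(\Br S_0^+)$, this is the character of a module, and we also obtain \eqref{eq:rule}. Theorem~\ref{thm:fold} transfers the statement to the twisted algebra in the pair.
\end{proof}

\begin{corollary}
In cases B and D, every simple module $V$ with integral highest weight has a Langlands dual representation. If $V=L(m)$ lies in $\Cat$ and $\kappa(m)=0$, one can take $L({}^Lm)$. Here ${}^Lm$ is obtained from $m$ by replacing the variables of $V_{i,a}$, $\bar V_{i,a}$, $S_a^+$, $S_a^-$ by $Y_{i,a-1}$, $Y_{2n-i,a}$, $Y_{n,a}$, $1$ respectively.
\end{corollary}

\begin{proof}
In the module given by Theorem~\ref{thm:rule}, take the composition factor which contains the highest weight of $V$.

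For the second claim, let $T$ be the tensor product of fundamental modules corresponding to $m$. By Theorem~\ref{thm:Br}, $\Br[T]-\Br[V]$ is the class of a module. By Proposition~\ref{prop:fund}, the highest weight of $\Br[T]$ is carried by the single monomial ${}^Lm$. By \eqref{eq:char}, this weight occurs in $\Br[V]$. So $L({}^Lm)$ is a composition factor of $\Br[V]$.
\end{proof}

\begin{example}
In case D with $n\ge3$, let $V$ be the Kirillov--Reshetikhin module $L(Y_{1,a}Y_{1,a+2})$. Its class is $V_{1,a}V_{1,a+2}-V_{2,a+1}$. By \eqref{eq:D},
\begin{align*}
\Br[V]&=(W_{1,a-1}+2)(W_{1,a+1}+2)-(W_{2,a}+W_{1,a-1}+W_{1,a+1}+3)\\
&=[L(Y_{1,a-1}Y_{1,a+1})]+W_{1,a-1}+W_{1,a+1}+1.
\end{align*}
The finite-type rule gives $S^2(\CC^{2n})$, two copies of $\CC^{2n}$ and two trivial modules. The first of these does not extend to type $C_n^{(1)}$. It combines with one trivial module to form $L(Y_{1,a-1}Y_{1,a+1})$.
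\end{example}

\begin{remark}\label{rem:open}
We have not proved the positivity conjecture when $\hatg$ is of type $C_n^{(1)}$ or $A_{2n-1}^{(2)}$ with $n\ge3$, or of type $F_4^{(1)}$, $E_6^{(2)}$, $G_2^{(1)}$ or $D_4^{(3)}$. In these types the finite part has either two adjacent short simple roots or lacing number $3$. Splitting the sites into residue classes then produces monomials $A$ of nonzero degree. These do not come from a symmetric matrix $b$, so Lemma~\ref{lem:super} has no analogue.
\end{remark}

\end{document}
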